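\documentclass[11pt,letterpaper]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OT}{\tilde{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lls}{\log\log|\Sigma|}
\newcommand{\SC}{\textsc{SubCond}}

\title{A Short Proof of Identity Testing with Subcube Conditional Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhattacharyya and Chakraborty proved that identity to a known distribution over
$\Sigma^n$ can be tested with $\OT(n^2/\epsilon^2)$ subcube conditional samples,
whatever the size of $\Sigma$. Their proof reduces the problem to the
one-dimensional conditional tester of Falahatgar et al.

We give a short direct proof that needs no such tester. Our algorithm is a single
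loop, and each round estimates the mean of one bounded random variable. The
analysis consists of a coupling, a triangle inequality and Hoeffding's bound. It
gives $O(n^2/\epsilon^2)$ samples, with no logarithmic factors.

A separate martingale argument proves their remaining theorems, on two unknown
distributions and on independence, with better bounds. In particular,
$\OT(n\lls/\epsilon^2)$ samples suffice for two unknown distributions.
\end{abstract}

\section{Introduction}

\textsc{Testing distributions.} A distribution tester has to tell, from few
samples, whether an unknown distribution has a given property or is
$\epsilon$-far from having it~\cite{BFRSW}. With ordinary samples, even uniformity
on a domain of size $N$ costs $\Theta(\sqrt N/\epsilon^2)$~\cite{Paninski}. On the
domain $\Sigma^n$ this is exponential in the dimension.

\subsection*{Conditional Sampling}

Chakraborty, Fischer, Goldhirsh and Matsliah~\cite{CFGM} and Canonne, Ron and
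Servedio~\cite{CRS} let the tester sample conditioned on any subset of the domain.
Identity to a known distribution then costs $\OT(1/\epsilon^4)$
samples~\cite{CRS}. Falahatgar, Jafarpour, Orlitsky, Pichapati and
Suresh~\cite{FJOPS} lowered this to $\OT(1/\epsilon^2)$, and tested two unknown
distributions with $\OT(\log\log N/\epsilon^5)$ samples.

\subsubsection*{Joint Distributions and Subcubes}

Bhattacharyya and Chakraborty~\cite{BC} studied distributions over $\Sigma^n$ when
the condition must be a product set. Their main theorem
\cite[Theorem~1.2]{BC} is an identity tester with $\OT(n^2/\epsilon^2)$ samples.
The proof starts from a chain rule for variation distance. It then searches over
scales twice, once for a good coordinate and once for a good prefix, and calls the
identity tester of~\cite{FJOPS}. That tester performs a further search, for a
distinguishing letter. It then splits into three cases, one of which calls yet
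another tester for near-uniform distributions.

\subsection{Our Results}

We replace all of these layers by one random experiment.

\begin{theorem}[Main theorem, informal]\label{thm:main}
Identity to any known distribution over $\Sigma^n$, and in particular uniformity,
can be tested with $O(n^2/\epsilon^2)$ subcube conditional samples.
\end{theorem}

Sections~\ref{sec:chain} and~\ref{sec:known} contain the whole proof. The only
outside result they use is Hoeffding's inequality. For $n=1$ the bound matches the
$\Omega(1/\epsilon^2)$ lower bound of~\cite{CRS}.

The other two theorems of~\cite{BC} rest on the second tester of~\cite{FJOPS}. We
prove them directly as well, quoting only the standard bound for noisy binary
search. This part is not needed for Theorem~\ref{thm:main}.

\begin{theorem}[Informal]\label{thm:two}
Identity of two unknown distributions over $\Sigma^n$ can be tested with
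$\OT(n\lls/\epsilon^2)$ subcube conditional samples. If one of them is known,
$\OT(n/\epsilon^2)$ samples suffice.
\end{theorem}

\begin{theorem}[Informal]\label{thm:prod}
Whether a distribution over $\Sigma^n$ is a product distribution can be tested
with $\OT((n^2+n\lls)/\epsilon^2)$ subcube conditional samples.
\end{theorem}

\subsubsection*{Comparison to Earlier Work}

Adar, Fischer and Levi~\cite{AFL24} replaced variation distance in the chain rule
by a $\chi^2$-type divergence between bits. They obtained
$\OT(n\log|\Sigma|/\epsilon^2)$ samples for all three problems
(Table~\ref{tab}). Blanca, Chen, \v{S}tefankovi\v{c} and Vigoda~\cite{BCSV} gave
an identity tester that is nearly linear in $n$, for known distributions whose
conditional marginals are bounded away from zero. For uniformity,
$\OT(\sqrt n/\epsilon^2)$ samples suffice over bits~\cite{CCKLW}, and over larger
alphabets at a cost polynomial in $|\Sigma|$~\cite{CM}. None of these implies the
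main theorem of~\cite{BC}, which allows every known distribution and has no
dependence on $|\Sigma|$. For $n=1$, Theorem~\ref{thm:two} is incomparable with
the bound $\OT(\lls/\epsilon+1/\epsilon^5)$ of~\cite{AFL25}.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|c|c|c|}
\hline
Problem & \cite{BC} & \cite{AFL24} & This paper\\
\hline
Known distribution & $\OT(n^2/\epsilon^2)$ & $\OT(n\log|\Sigma|/\epsilon^2)$
 & $O(n^2/\epsilon^2)$ and $\OT(n/\epsilon^2)$\\
Two unknown & $\OT(n^5\lls/\epsilon^5)$ & $\OT(n\log|\Sigma|/\epsilon^2)$
 & $\OT(n\lls/\epsilon^2)$\\
Product & $\OT(n^5\lls/\epsilon^5)$ & $\OT(n\log|\Sigma|/\epsilon^2)$
 & $\OT((n^2+n\lls)/\epsilon^2)$\\
\hline
\end{tabular}
\caption{Upper bounds under subcube conditioning.}\label{tab}
\end{table}

\subsubsection*{Overview of the Technique}

Spell out a string by yes/no questions of the form ``is the next letter $a$?'',
asked in order of decreasing probability under the known distribution. A coupling
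shows that if the two distributions are far apart, their answers often disagree.
Each question compares a letter $a$ with its \emph{tail}, which consists of $a$
and the letters after it. A ``yes'' may be too rare to observe, so we compare $a$
with one block of the tail that has about the same weight as $a$.

The key step is to draw the letter from one distribution and the block from the
other, assigning the two roles at random. The probability of choosing a comparison
then cancels the denominator of its bias. One triangle inequality shows that the
expected absolute bias is at least $\epsilon/(6n)$, and no case analysis is needed.

Several ingredients are borrowed. Comparing a point with a set of similar weight
goes back to~\cite{CRS}. Sorted tails, their blocks, and a list of trials with
growing thresholds appear in~\cite{FJOPS}; such a list is a form of Levin's work
investment strategy~\cite{Goldreich}. Lemma~\ref{lem:chain} is a symmetric form of
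the chain rule of~\cite{BC} for yes/no questions, proved by the standard
step-by-step coupling. For $n=1$ it is a relative of \cite[Lemma~8]{FJOPS}. Our
contribution to the main theorem is the experiment just described and its
analysis, Lemma~\ref{lem:bias}.

For two unknown distributions the letters cannot be sorted. As
in~\cite{FJOPS,AFL25}, we compare a letter with a random set whose size is found
by binary search. As in~\cite{FJOPS,AFL24} and in Kamath's recent non-adaptive
tester~\cite{Kamath}, we measure the discrepancy by a $\chi^2$-type quantity. What
we add is an analysis by a martingale that deletes wrong letters in random order
(Lemma~\ref{lem:mart}).

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:chain} proves the chain
rule, and Section~\ref{sec:known} proves Theorem~\ref{thm:main}.
Sections~\ref{sec:unknown} and~\ref{sec:prod} prove Theorems~\ref{thm:two}
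and~\ref{thm:prod}.

\section{Notation and Preliminaries}\label{sec:prelim}

The alphabet $\Sigma$ is finite, $|\Sigma|\ge2$, and $0<\epsilon<1$. The notation
$\OT$ in our bounds hides powers of $\log(2n/\epsilon)$ only, and $\lls$ is read
as at least $1$. For a string $x$, let $x^{(i)}=(x_1,\dots,x_i)$. For a prefix
$w\in\Sigma^{i-1}$, where $i\in[n]$, and a set $S\subseteq\Sigma$, put
\[
 wS=\{w_1\}\times\dots\times\{w_{i-1}\}\times S\times\Sigma^{n-i},
 \qquad wa=w\{a\}.
\]

\textsc{Variation distance.} We write
$d(\mu,\mu')=\frac12\sum_x|\mu(x)-\mu'(x)|$. If $X\sim\mu$ and $X'\sim\mu'$ are
defined on one probability space, then $d(\mu,\mu')\le\Pr[X\ne X']$.

\textsc{Hoeffding's inequality.} The average of $m$ independent copies of a
variable in $[-1,1]$ differs from its mean by $\delta$ or more with probability at
most $2e^{-m\delta^2/2}$.

\subsubsection*{The Subcube Model}

The model is that of~\cite{BC}. A query to $\mu$ names a nonempty product set
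$A=A_1\times\dots\times A_n$. The answer is a fresh sample from the conditional
distribution $\mu\mid A$, which is taken to be uniform on $A$ if $\mu(A)=0$. An
$(\epsilon,\frac13)$-\SC{} tester may query adaptively. With probability at least
$2/3$, it must accept an input that has the property and reject an input at
distance at least $\epsilon$ from it. All our queries have the form $wS$.

\section{A Chain Rule for Letters and Tails}\label{sec:chain}

Let $\mu,\mu'$ be distributions over $\Sigma^n$. For every prefix $w$, order the
letters $a$ by non-increasing $\mu(wa)$, breaking ties in a fixed way. The
\emph{tail} $G=G(w,a)$ consists of $a$ and all later letters. Call the pair
$(w,a)$ \emph{live} if both $\mu(wG)$ and $\mu'(wG)$ are positive.

\begin{lemma}[Chain rule]\label{lem:chain}
\[
 d(\mu,\mu')\le\sum_{(w,a)\ \mathrm{live}}
 \frac{|\mu'(wa)\,\mu(wG)-\mu(wa)\,\mu'(wG)|}{\max\{\mu(wG),\mu'(wG)\}} .
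\]
\end{lemma}

\begin{proof}
Take independent uniform variables $U_{w,a}\in[0,1)$. Build a string $X$ one
letter at a time. When the current prefix is $w$, offer the letters in order, and
append the first $a$ for which $U_{w,a}<\mu(wa)/\mu(wG)$. By induction, the pair
$(w,a)$ is offered with probability $\mu(wG)$ and taken with probability
$\mu(wa)$. Hence $X\sim\mu$. Build $X'\sim\mu'$ likewise, with the same orders and
the same variables.

If $X\ne X'$, some pair is offered in both runs and taken in exactly one. The
event that $(w,a)$ is offered in both runs is independent of $U_{w,a}$, and has
probability at most $\min\{\mu(wG),\mu'(wG)\}$. Therefore
\[
 \Pr[X\ne X']\le\sum_{(w,a)\ \mathrm{live}}\min\{\mu(wG),\mu'(wG)\}
 \left|\frac{\mu'(wa)}{\mu'(wG)}-\frac{\mu(wa)}{\mu(wG)}\right|,
\]
which is the stated sum.
\end{proof}

\section{Identity to a Known Distribution}\label{sec:known}

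Now $\mu$ is known and $\mu'$ is given by its oracle. Whenever $\mu(wa)>0$, we fix
a partition of $G(w,a)$ into \emph{blocks} $B$ with
\begin{equation}\label{eq:blocks}
 \mu(wa)\le\mu(wB)\le3\mu(wa).
\end{equation}
To find one, scan the tail and close a block as soon as its weight reaches
$\mu(wa)$. No letter of the tail is heavier than $a$, so a closed block weighs
less than $2\mu(wa)$. The leftover letters weigh less than $\mu(wa)$ in total, and
we add them to the last block.

\begin{algorithm}[H]
\caption{Testing identity to a known $\mu$}\label{alg:known}
\begin{algorithmic}[1]
\FOR{each $t=1,2,\dots$ such that $\theta_t:=\epsilon t^{2/3}/(24n)$ is at most $1$}
\STATE\label{s:first} Choose $i\in[n]$ uniformly. Let $(\alpha,\beta)$ be
 $(\mu,\mu')$ or $(\mu',\mu)$, each with probability $1/2$.
\STATE Draw $x\sim\alpha$, and put $w=x^{(i-1)}$ and $a=x_i$. If $\mu(wa)=0$, skip
 this round.
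\STATE\label{s:last} Draw $y\sim\beta\mid wG(w,a)$, and let $B$ be the block that
 contains $y_i$.
\STATE Draw $m_t=\lceil8\ln(12t^2)/\theta_t^2\rceil$ samples
 $z\sim\mu'\mid w(B\cup\{a\})$, and let $\bar Z$ be the average of
 \[ Z=\one[z_i=a]-\frac{\mu(wa)}{\mu(wB)}\,\one[z_i\in B]. \]
\STATE If $|\bar Z|>\theta_t/2$, output REJECT.
\ENDFOR
\STATE Output ACCEPT.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:known}
Algorithm~\ref{alg:known} is an $(\epsilon,\frac13)$-\SC{} tester for identity to
$\mu$. It makes $O(n^2/\epsilon^2)$ queries, with an absolute implied constant.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:known}}

\subsubsection{Sample Complexity}

Samples from $\mu$ need no queries, so round $t$ makes at most $1+m_t$ queries.
Since $\theta_t\le1$, the total is
\[
 O\Big(\frac{n^2}{\epsilon^2}\Big)\sum_{t\ge1}\frac{\ln(12t^2)}{t^{4/3}}
 =O\Big(\frac{n^2}{\epsilon^2}\Big).
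\]

\subsubsection{Correctness}

For the analysis, let all rounds run even after a rejection. The \emph{bias} $b$
of a round is the mean of $Z$ given $(w,a,B)$; a skipped round has $b=0$.
Steps~\ref{s:first}--\ref{s:last} do not depend on $t$, so the biases of the
rounds are independent and identically distributed. Write $p(S)=\mu(wS)$ and
$q(S)=\mu'(wS)$. Whether or not $a\in B$,
\begin{equation}\label{eq:bias}
 b=\frac{q(a)p(B)-p(a)q(B)}{p(B)\,q(B\cup\{a\})}
 \qquad\text{when }q(B\cup\{a\})>0 .
\end{equation}
By~\eqref{eq:blocks} we have $|Z|\le1$. So Hoeffding's inequality gives
$|\bar Z-b|<\theta_t/2$ in all unskipped rounds, except with probability at most
$\sum_t1/(6t^2)\le\pi^2/36<0.28$.

\medskip
\textsc{Completeness.} If $\mu'=\mu$, then $q=p$ and $q(a)>0$, so $b=0$
by~\eqref{eq:bias}. The algorithm therefore rejects with probability less than
$0.28$.

\medskip
\textsc{Soundness.} We first bound the expected absolute bias.

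\begin{lemma}\label{lem:bias}
$\E|b|\ge d(\mu,\mu')/(6n)$.
\end{lemma}

\begin{proof}
Fix a live pair $(w,a)$ and put $R=\max\{p(G),q(G)\}$. Note that $p(a)>0$, because
$a$ is a heaviest letter of $G$. For a block $B$, a round chooses $(w,a,B)$ with
probability
\[
 P_B=\frac1{2n}\left(p(a)\frac{q(B)}{q(G)}+q(a)\frac{p(B)}{p(G)}\right)
 \ge\frac{p(B)\,\big(q(B)+q(a)\big)}{6nR},
\]
where we used $p(a)\ge p(B)/3$. The last numerator is at least the denominator
in~\eqref{eq:bias}. Hence the bias $b_B$ of this choice satisfies
\[
 P_B\,|b_B|\ge\frac{|q(a)p(B)-p(a)q(B)|}{6nR}.
\]
This also holds if $q(B\cup\{a\})=0$, since the right side is then zero. The
blocks partition $G$, so the triangle inequality gives
\[
 \sum_BP_B\,|b_B|\ge\frac{|q(a)p(G)-p(a)q(G)|}{6nR}.
\]
Sum over the live pairs and apply Lemma~\ref{lem:chain}.
\end{proof}

Suppose $d(\mu,\mu')\ge\epsilon$, and put $u=24n|b|/\epsilon$, so that $\E u\ge4$.
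The inequality $|b|\ge\theta_t$ says that $t\le u^{3/2}$. As $|b|\le1$, it can
hold only when $t$ is one of the rounds. Thus
\[
 \sum_t\Pr[\,|b|\ge\theta_t\,]=\E\lfloor u^{3/2}\rfloor\ge\E u-1\ge3 .
\]
By independence, some round $t$ has $|b|\ge\theta_t$, except with probability at
most $e^{-3}<0.05$. That round rejects if $|\bar Z-b|<\theta_t/2$. So the
algorithm accepts with probability less than $0.05+0.28<1/3$. \qed

\subsection{Uniformity}

Taking $\mu$ to be uniform gives an $(\epsilon,\frac13)$-\SC{} uniformity tester
with $O(n^2/\epsilon^2)$ queries. This completes the proof of
Theorem~\ref{thm:main}.

\section{Identity of Two Unknown Distributions}\label{sec:unknown}

Now both $\mu$ and $\mu'$ are given by oracles. Put $M=|\Sigma|-1$ and
$\nu=(\mu+\mu')/2$. A \emph{comparison} is a triple $(w,a,B)$ with
$w\in\Sigma^{i-1}$ and $B\subseteq\Sigma\setminus\{a\}$. It defines two coins:
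draw $z$ from $\mu$, respectively $\mu'$, conditioned on $w(B\cup\{a\})$, and say
heads if $z_i=a$. Let $\rho,\rho'$ be their probabilities of heads, and put
\[
 \chi=\frac{(\rho-\rho')^2}{\rho(1-\rho')+\rho'(1-\rho)}\in[0,1]\qquad(0/0=0).
\]
For fixed $(w,a)$ and $0\le k\le M$, a bar and a subscript, as in $\bar\rho_k$ or
$\bar\chi_k$, denote the average over all $B$ of size $k$. A coin with heads
probability $\bar\rho_k$ can be tossed with one query to $\mu$, by choosing $B$
afresh. Call $K\in[M]$ a \emph{pivot} if $\bar\rho_{\lfloor K/2\rfloor}\ge1/3$,
and either $\bar\rho_K\le2/3$ or $K=M$. We look for a pivot by noisy binary search.

\begin{lemma}[Karp and Kleinberg~\cite{KK}; see also {\cite[Theorem~1.1]{GP}}]
\label{lem:search}
Given coins with unknown heads probabilities $0=\pi_1\le\dots\le\pi_J=1$, one can
make at most $O(\log J)$ tosses and output an index $j<J$ that satisfies
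$\pi_j\le2/3$ and $\pi_{j+1}\ge1/3$ with probability at least $1/2$.
\end{lemma}

Apply this to a coin that never shows heads, followed by the coins $\bar\rho_k$
for $k=M,\lfloor M/2\rfloor,\lfloor M/4\rfloor,\dots,1,0$. Let $K=M$ if $j=1$, and
otherwise let $K$ be the size $k$ of the $j$th coin. This takes $O(\lls)$ queries
to $\mu$. If $\mu$ has full support, then $\bar\rho_k$ is non-increasing in $k$
and $\bar\rho_0=1$, so $K$ is a pivot with probability at least $1/2$.

\begin{algorithm}[H]
\caption{Testing identity of two unknown distributions}\label{alg:unknown}
\begin{algorithmic}[1]
\STATE $L=\lceil384n/\epsilon^2\rceil$, \ $W=15+2\ln L$, \
 $T=\lceil192nW/\epsilon^2\rceil$, \ $\Lambda=2\ln(6T)$.
\FOR{$t=1$ to $T$}
\STATE Choose $i\in[n]$ uniformly, draw $x\sim\nu$, and put $w=x^{(i-1)}$ and
 $a=x_i$.
\STATE Search for a pivot $K$. Put $s=\lfloor K/L\rfloor$ and $r=\min\{LK,M\}$.
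\STATE Choose $k\in\{s,\dots,r\}$ with probability proportional to $\omega_k$,
 where $\omega_s=\omega_r=7$ and $\omega_k=1/k$ for $s<k<r$.
\STATE Choose a uniformly random $B\subseteq\Sigma\setminus\{a\}$ of size $k$.
\STATE Toss both coins of $(w,a,B)$ independently
 $m=\lceil16\Lambda T/t\rceil$ times. Let $D_j\in\{-1,0,1\}$ be the difference of
 the two $j$th outcomes.
\STATE\label{s:sign} If $(\sum_jD_j)^2>\Lambda\sum_jD_j^2$, output REJECT.
\ENDFOR
\STATE Output ACCEPT.
\end{algorithmic}
\end{algorithm}

Step~\ref{s:sign} is McNemar's test for paired observations~\cite{McNemar}.

\begin{theorem}\label{thm:unknown}
Algorithm~\ref{alg:unknown} is an $(\epsilon,\frac13)$-\SC{} tester for identity
of $\mu$ and $\mu'$. With $\ell=\log(2n/\epsilon)$, it makes
$O(n\ell^3/\epsilon^2)$ queries to $\mu'$ and
$O(n(\ell^3+\ell\lls)/\epsilon^2)$ queries to $\mu$.
\end{theorem}

A known $\mu$ can be sampled without queries, so this implies both parts of
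Theorem~\ref{thm:two}.

\subsection{Proof of Theorem~\ref{thm:unknown}}

\subsubsection{Sample Complexity}

We have $T=O(n\ell/\epsilon^2)$ and $\Lambda=O(\ell)$. The searches make
$O(T\lls)$ queries, all to $\mu$. The other steps make $O(\Lambda T\log T)$
queries.

\subsubsection{Correctness}

\textsc{Completeness.} If $\mu=\mu'$, then given the values $|D_j|$, the nonzero
$D_j$ are independent fair signs. By Hoeffding's inequality, each round rejects
with probability at most $2e^{-\Lambda/2}=1/(3T)$.

\medskip
\textsc{Soundness.} Suppose $d(\mu,\mu')\ge\epsilon$. Mix both distributions with
weight $\eta$ of the uniform distribution. As $\eta\to0$, the law of the answer to
each query tends to the original one, also on sets of probability zero. The number
of queries is bounded, so the acceptance probability converges as well. We may
therefore assume that $\mu$ and $\mu'$ have full support and that
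$d(\mu,\mu')^2\ge\epsilon^2/2$.

For a nonempty $C\subseteq\Sigma^n$, let $g(C)=\mu(C)/(2\nu(C))\in[0,1]$. For a
comparison $(w,a,B)$, define
\[
 c=\frac{\nu(wa)}{\nu(w(B\cup\{a\}))}
 \qquad\text{and, if $B\ne\emptyset$,}\qquad
 V=c(1-c)\big(g(wa)-g(wB)\big)^2 .
\]
The next lemma takes the place of the chain rule.

\begin{lemma}\label{lem:mart}
For $(w,a)$ drawn as in Algorithm~\ref{alg:unknown}, we have
$\E\sum_{k=1}^M\bar V_k/k\ge d(\mu,\mu')^2/(4n)$.
\end{lemma}

\begin{proof}
Draw $x\sim\nu$ and start from $C=\Sigma^n$. For $i=1,\dots,n$ in turn, delete the
letters other than $x_i$ from the $i$th factor of $C$, one at a time, in uniformly
random order. Every point of the current set $C$ would have produced the deletions
so far with the same probability. So given these deletions, $x$ has law
$\nu\mid C$, and $g(C)$ is the conditional expectation of $g(\{x\})$. Thus $g(C)$
is a martingale from $1/2$ to $g(\{x\})$. Its steps are orthogonal, so their
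expected squares sum to
\[
 \E\big(g(\{x\})-\tfrac12\big)^2\ge\big(\E|g(\{x\})-\tfrac12|\big)^2
 =d(\mu,\mu')^2/4 .
\]

Consider the step from $C=wS$, where $w=x^{(i-1)}$ and $|S|=k+1$. For $z\in S$,
let $c_z$ and $V_z$ belong to the comparison $(w,z,S\setminus\{z\})$. Given the
past, $x_i=z$ with probability $c_z$, so $z$ is deleted with probability
$(1-c_z)/k$. That deletion changes $g(C)$ by
$c_z\big(g(w(S\setminus\{z\}))-g(wz)\big)$. The conditional expected square of the
step is therefore
\[
 \frac1k\sum_{z\in S}c_zV_z=\frac1k\,\E[V_{x_i}\mid\text{past}].
\]
Given $x$, the set $S\setminus\{x_i\}$ is a uniformly random $k$-subset of
$\Sigma\setminus\{x_i\}$. Sum over $k$ and average over $i$.
\end{proof}

Next we show that the sizes near a pivot account for almost all of this sum.

\begin{lemma}\label{lem:window}
Fix $(w,a)$. If $K$ is a pivot, then
$\sum_{k=1}^M\bar V_k/k\le24/L+\sum_{k=s}^r\omega_k\bar\chi_k$.
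\end{lemma}

\begin{proof}
We use four elementary inequalities.

(i) \emph{$V\le\chi$.} Put $\lambda=g(w(B\cup\{a\}))$. Then
$c=\lambda\rho+(1-\lambda)\rho'$, $g(wa)=\lambda\rho/c$ and
$g(wB)=\lambda(1-\rho)/(1-c)$. Hence
\[
 V=\frac{\lambda^2(1-\lambda)^2(\rho-\rho')^2}{c(1-c)} .
\]
Expanding the product gives
$c(1-c)\ge\lambda(1-\lambda)\big(\rho(1-\rho')+\rho'(1-\rho)\big)$, and (i)
follows.

(ii) \emph{$c\le2\rho+6\chi$ and $1-c\le2(1-\rho)+6\chi$.} The number $c$ lies
between $\rho$ and $\rho'$. If $\rho'>2\rho$, then
$\chi\ge(\rho'-\rho)^2/(\rho+\rho')\ge\rho'/6$. This proves the first bound, and
exchanging heads with tails proves the second.

(iii) \emph{$\bar V_k/k\le\bar c_{k-1}-\bar c_k$ for $k\ge1$.} Let $|B|=k$. For
$z\in B$, put $c_z=\nu(wz)/\nu(w(B\cup\{a\}))$; these numbers sum to $1-c$.
Removing $z$ from $B$ raises $c$ to $c/(1-c_z)\ge c+c\,c_z$. So removing a random
$z$ raises $c$ by at least $c(1-c)/k\ge V/k$ on average. Now average over $B$.

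(iv) \emph{$(1-\bar\rho_k)\bar\rho_l\le k/l$ for $l\ge1$.} Take independent
uniformly random $A,B\subseteq\Sigma\setminus\{a\}$ of sizes $k,l$, and write
$p(S)=\mu(wS)$. The left side is the expectation of
\[
 \frac{p(A)}{p(a)+p(A)}\cdot\frac{p(a)}{p(a)+p(B)}
 \le\frac{p(A)}{p(A)+p(B)}\le\frac{p(A)}{p(A\cup B)} .
\]
Given $A\cup B$, the set $A$ is a uniformly random $k$-subset of it. So the last
ratio has conditional mean $k/|A\cup B|\le k/l$.

We now split the sum in three. If $s\ge1$, then $K\ge2$, and (iv) with
$l=\lfloor K/2\rfloor\ge K/3$ gives $1-\bar\rho_s\le9/L$. By (iii) and (ii), the
terms with $k\le s$ sum to at most $1-\bar c_s\le18/L+6\bar\chi_s$. If $r<M$, then
$r=LK$ and $\bar\rho_K\le2/3$, so (iv) gives $\bar\rho_r\le3/L$. By (iii) and
(ii), the terms with $k>r$ sum to at most $\bar c_r\le6/L+6\bar\chi_r$. By (i),
each remaining term is at most $\bar\chi_k/k$.
\end{proof}

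The weights satisfy $\sum_k\omega_k\le15+\ln(r/(s+1))\le W$, and the search finds
a pivot with probability at least $1/2$. Since $\chi\ge0$, the two lemmas show
that the comparison chosen in any round has
\[
 \E\chi\ge\frac1{2W}\Big(\frac{\epsilon^2}{8n}-\frac{24}L\Big)
 \ge\frac{\epsilon^2}{32nW}\ge\frac6T .
\]

Suppose the comparison of round $t$ has $\chi\ge t/T$, so that
$m\chi\ge16\Lambda$. Put $\delta=\E D_j$ and $v=\E D_j^2$; then $\chi=\delta^2/v$.
By Chebyshev's inequality, $|\sum_jD_j|<m|\delta|/2$ has probability at most
$4/(m\chi)\le1/4$. By Markov's inequality, $\sum_jD_j^2\ge4mv$ has probability at
most $1/4$. If neither event occurs, then
\[
 \Big(\sum_jD_j\Big)^2\ge\frac{m^2\delta^2}4\ge4\Lambda mv>\Lambda\sum_jD_j^2,
\]
and the round rejects. The rejection probabilities of the rounds therefore sum to
at least
\[
 \frac12\sum_{t=1}^T\Pr[\chi\ge t/T]=\frac12\,\E\lfloor T\chi\rfloor\ge\frac52 .
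\]
The rounds are independent, so the algorithm accepts with probability at most
$e^{-5/2}<1/3$. \qed

\section{Independence of the Coordinates}\label{sec:prod}

As in~\cite{BC}, we compare $\mu$ with the product
$\mu'=\mu_1\otimes\dots\otimes\mu_n$ of its marginals.

\begin{theorem}
There is an $(\epsilon,\frac13)$-\SC{} tester for being a product distribution
that makes $\OT((n^2+n\lls)/\epsilon^2)$ queries.
\end{theorem}

\begin{proof}
If $\mu$ is a product distribution, then $\mu=\mu'$. If it is $\epsilon$-far from
every product distribution, then $d(\mu,\mu')\ge\epsilon$. So it suffices to run
Algorithm~\ref{alg:unknown}, simulating $\mu'$ by queries to $\mu$.

Each round needs at most one unconditional sample from $\mu'$. We assemble it from
$n$ samples of $\mu$, taking one coordinate from each. Every other use of $\mu'$
asks for the $i$th letter of a sample from $\mu'\mid wS$, where $x\in wS$. The
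support of $\mu'$ contains that of $\mu$, so $\mu'(wS)>0$, and this letter has law
$\mu_i\mid S$. One query to $\mu$ that restricts only coordinate $i$ supplies it.
The simulation adds at most $nT=\OT(n^2/\epsilon^2)$ queries to the total in
Theorem~\ref{thm:unknown}.
\end{proof}

\section{Conclusion}

Identity to a known joint distribution can be tested by repeatedly comparing one
letter with one block of similar weight, and the analysis needs no
one-dimensional tester. Random sets in place of blocks handle unknown
distributions, and also bring the dependence on $n$ down to nearly linear. We do
not know whether the $\Omega(\sqrt n/\epsilon^2)$ lower bound that follows
from~\cite{CDKS} can be matched for every known distribution.

\end{document}
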